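\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{A sharp limit on radion stabilization during inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large extra dimensions can explain the weakness of gravity only if their
volume is held fixed, and it has been proposed that a bulk inflaton achieves
this by giving the radion a Hubble mass. In this paper we find how high the
scale of inflation can be while the extra dimensions stay frozen, assuming
Einstein gravity and the null energy condition. For two extra dimensions of
any shape and any warping, the inflationary energy density plus the
redshifted brane tensions cannot exceed $4\pi M_*^4$. The constant is
optimal, and models with a heavy radion come arbitrarily close to it. The
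proof rests on a new weighted Gauss--Bonnet inequality. For three or more
extra dimensions we obtain a bound on the Hubble rate which is within
$3.7\%$ of the best possible one.
\end{abstract}

\maketitle

\section{Introduction}

The hierarchy between the electroweak and Planck scales may have a geometric
origin. If gravity spreads into $d$ compact dimensions of volume $V_d$, the
reduced Planck mass is related to the fundamental scale $M_*$ by
\be
M_{\rm p}^2=M_*^{d+2}V_d\,,
\ee
and a large volume allows a low $M_*$~\cite{add}. The volume is a dynamical
field, the radion, so one must ask whether it can stay in place while our
three dimensions inflate.

An inflaton on a brane is expected to have an energy density below $M_*^4$,
which makes it hard to generate density perturbations~\cite{lyth}. A bulk
inflaton seems to avoid this limit, since its energy is multiplied by
$V_d$~\cite{bulk}. Mazumdar and P\'erez-Lorenzana~\cite{mpl} argued that it
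also gives the radion a running mass of order $H$, which holds the extra
dimensions at their present size throughout inflation. Their main example
has $d=2$ and $H\sim M_*$.

Later work points to a much lower limit on $H$. The null energy condition
(NEC) requires static, unwarped extra dimensions to be positively
curved during inflation~\cite{carroll,das}. It also obstructs inflation when
they are Ricci flat or conformally Ricci flat, or when the warping obeys an
averaged bound~\cite{sw}. Flux-supported spheres become unstable when $H$ is
comparable to their inverse radius~\cite{ckp}. The Higuchi bound on
Kaluza--Klein gravitons~\cite{higuchi} suggests a similar restriction. It is
one motivation for letting the extra dimensions inflate too~\cite{aa}, and
its validity in general compactifications has recently been conjectured and
tested in examples~\cite{lm}. These results concern particular geometries or
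the spectrum. They do not bound the volume of a general warped space. Nor do
the brane world sum rules~\cite{sum}, in which the gradient of the warp
factor enters with an unfavorable sign.

In this paper we obtain such a bound with no restriction on the topology,
the shape, the warping or the stabilizing fields, apart from the NEC. Let
$a(t)$ be the scale factor, and measure masses in the units of the point
where the warp factor is largest. For $d=2$ we show that whenever
$\ddot a>0$,
\be
\label{main2}
3M_{\rm p}^2\,\frac{\ddot a}{a}+\sum_i T_i\le 4\pi M_*^4\,,
\ee
where the $T_i$ are the redshifted tensions of any 3-branes. Thus a bulk
inflaton is subject to the same limit as a brane inflaton. For $d\ge3$ we
show that
\be
\label{maind}
M_{\rm p}^2\left(\frac{3}{d-1}\,\frac{\ddot a}{a}\right)^{d/2}
\le C_d\,|S^d|\,M_*^{d+2}\,,\quad C_d<1.113\,,
\ee
where $|S^d|$ is the volume of the unit sphere. The Nariai solution
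$dS_4\times S^d$ saturates Eq.~(\ref{main2}), and shows that $C_d$ cannot be
lowered below $1$.

Without warping these bounds follow from the theorems of Gauss--Bonnet and
Bishop. The new point is that warping, however strong, gains nothing for
$d=2$ and very little for $d\ge3$. In the next section we set up the
problem. The two sections after it contain the proofs. We then discuss the
dynamics of the radion and the density perturbations, and end with a
summary.

\section{Warped extra dimensions seen from four dimensions}

We take the field equations to be $M_*^{d+2}G_{MN}=T_{MN}$, where $T_{MN}$
includes the inflaton, the stabilizing sector and any cosmological constant.
Frozen extra dimensions are described by
\be
\label{metric}
ds^2=e^{2A(y)}\left[-dt^2+a^2(t)\,dx^2+g_{mn}(y)\,dy^mdy^n\right].
\ee
The internal space $(\Sigma,g)$ is smooth, closed and connected. Branes are
treated as smooth sources, or as limits of them. We fix the four dimensional
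units by $\max A=0$, and write
\be
f=(d+2)A\,,\quad \rho=e^f\le1\,,\quad K=3\,\frac{\ddot a}{a}\,.
\ee
Inflation means $K>0$, and for de Sitter expansion $K=3H^2$. Dimensional
reduction gives
\be
\label{mp}
M_{\rm p}^2=M_*^{d+2}\int_\Sigma\rho\,.
\ee
Integrals, curvatures and derivatives on $\Sigma$ refer to $g$ unless they
carry a tilde.

Let $v$ be a unit vector of $g$, so that $\ell=\partial_t+v$ is null. The
product metric inside the brackets of Eq.~(\ref{metric}) has
$R_{MN}\ell^M\ell^N=\Ric(v,v)-K$. The conformal factor adds
$-(d+2)[\nabla^2A(v,v)-(\partial_vA)^2]$. Einstein's equations therefore
give
\be
\label{null}
\Ric(v,v)-\nabla^2f(v,v)+\frac{(\partial_vf)^2}{d+2}
=K+\frac{T(\ell,\ell)}{M_*^{d+2}}\,.
\ee
The NEC states that $T(\ell,\ell)\ge0$. It holds for minimally coupled
scalars with any potential, for fluxes, and for branes of positive tension.
It implies
\be
\label{be}
\Ric-\nabla^2f+\frac{df\otimes df}{d+2}\ge Kg\,.
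\ee

The left side is the Bakry--\'Emery tensor of effective dimension $-2$, whose
role in compactifications was identified in Ref.~\cite{ddmt}. The difficulty
lies in the sign of its last term. For $d=2$, tracing and integrating
Eq.~(\ref{be}) gives the sum rule
\be
K\,{\rm Area}(\Sigma)\le2\pi\chi+2\int|\nabla A|^2\,,
\ee
with $\chi$ the Euler number, and this says little if the warping is strong.

The closest geometric results are the following. Kennard and
Wylie~\cite{kw} obtained ${\rm Area}\le4\pi/K$ for surfaces when the term
$df\otimes df$ is absent. They remarked that Gauss--Bonnet arguments do not
seem to extend to the weaker curvature condition which we use below. Wylie
and Yeroshkin~\cite{wy} allow this term in any dimension, but their bound on
the total volume concerns $\int\rho^{(d+1)/(d-1)}$, which is smaller than the
integral in Eq.~(\ref{mp}).

\section{Inflation with two extra dimensions}

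We shall prove the following weighted Gauss--Bonnet inequality.
{\it Let $(\Sigma,g)$ be a closed connected surface with Gauss curvature
$\kappa$, let $\rho=e^f\le1$ be smooth, and let $h>0$ be continuous. If
\be
\label{hyp}
\kappa-\nabla^2f(v,v)+(\partial_vf)^2\ge h
\ee
for every unit vector $v$, then}
\be
\label{gb}
\int_\Sigma h\rho\le2\pi\chi\,.
\ee
The idea is to turn the integral into a flux carried by a wave front, and to
measure this flux where the front collides with itself.

We may assume that $\Sigma$ is orientable, since a double cover doubles both
sides. We may also assume that $g$ and $f$ are real analytic. Indeed,
sufficiently good analytic $C^2$ approximations, with $f$ shifted to keep
$f\le0$, satisfy Eq.~(\ref{hyp}) with $(1-\delta)h$ in place of $h$, and we
can let $\delta\to0$ at the end.

Choose a simple closed geodesic $\Gamma$ of $g$. On a sphere one exists by
the Lusternik--Schnirelmann theorem~\cite{grayson}. On any other surface a
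shortest noncontractible loop will do. Let $s$ be the distance from $\Gamma$
in a different metric,
\be
\tilde g=\rho^2g\,.
\ee
This conformal change was considered by Wylie~\cite{wylie}, who noticed that
it exchanges two orthogonal directions in the left side of
Eq.~(\ref{hyp}).

By a ray we mean a $\tilde g$-geodesic which leaves $\Gamma$ orthogonally,
followed for as long as it minimizes the distance from $\Gamma$. We label the
rays by the arclength $\theta$ on the two sides of $\Gamma$, and call their
lengths $c(\theta)$. Their end points form the cut locus ${\cal C}$, which
has zero area. Away from ${\cal C}$,
\be
g=\rho^{-2}ds^2+J^2d\theta^2\,,\qquad 0\le s<c(\theta)\,,
\ee
and $\rho$ times the area element is $J\,ds\,d\theta$.

For the unit vector $e=J^{-1}\partial_\theta$ tangent to the front, this
metric gives
\begin{align}
\kappa&=-\frac{\rho}{J}\,\partial_s(\rho\,\partial_sJ)+e(ef)-(ef)^2\,,\\
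\nabla^2f(e,e)&=e(ef)+\frac{\rho}{J}\,\partial_sJ\,\partial_s\rho\,.
\end{align}
All derivatives along the front cancel when we put $v=e$ in
Eq.~(\ref{hyp}), and we are left with
\be
\partial_sF\ge hJ\,,\qquad F\equiv-\rho^2\partial_sJ\,.
\ee
Since $\Gamma$ is a geodesic of $g$, $F$ vanishes at $s=0$. Hence $F>0$ for
$s>0$, and
\be
\label{flux}
\int_\Sigma h\rho\le\Phi\equiv\int F\big(c(\theta),\theta\big)\,d\theta\,.
\ee
It remains to show that the flux $\Phi$ into the cut locus is at most
$2\pi\chi$.

We use the classical description of the cut locus on an analytic
surface~\cite{cut}. It is a finite graph, with $N_0$ vertices and $N_1$
edges. The complement of $\Gamma$ retracts onto it along the rays, so that
$N_0-N_1=\chi$. The vertices can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] Each open edge is an analytic arc. Exactly two rays end at each of
its points, one from either side, and they are not focused there.
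\item[(ii)] Exactly $j$ rays end at a vertex of degree $j\ge1$. They bound
$j$ sectors, each containing one end of an edge. As the vertex is approached
along that edge, the two rays tend to those bounding the sector, and the
tangent of the edge tends to the bisector. For $j=1$ the sector has opening
$2\pi$.
\item[(iii)] At an isolated vertex all the rays from one side of $\Gamma$
meet.
\end{enumerate}

Consider first an edge, with $\tilde g$-arclength $\lambda$ and unit tangent
$\xi$. Let $\nu_\pm$ be the unit velocities of the two rays. Both make the
same angle $\alpha\in(0,\pi)$ with $\xi$, because $\cos\alpha=ds/d\lambda$.
Thus $\nu_++\nu_-=2\cos\alpha\,\xi$. Put $\tilde J=\rho J$, and let
$\tilde k=\partial_s\ln\tilde J$ be the curvature of the front. On each side
of the edge,
\be
\label{side}
F=\tilde J\,(\partial_s\rho-\rho\tilde k)\,,\qquad
\tilde J\,|d\theta|=\sin\alpha\,d\lambda\,.
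\ee
The $\tilde g$-Hessian of $s$ is $\tilde k\,(\tilde g-ds^2)$, so
\be
\frac{d\cos\alpha}{d\lambda}=\tilde k_\pm\sin^2\alpha
+\tilde g(\nu_\pm,\tilde\nabla_\xi\xi)\,.
\ee
The last terms cancel when the two sides are added, which gives
$(\tilde k_++\tilde k_-)\sin\alpha=-2\,d\alpha/d\lambda$. The two values of
$\partial_s\rho$ add up to $2\cos\alpha\,d\rho/d\lambda$. By
Eq.~(\ref{side}), the flux into an element of the edge is
\be
\label{dphi}
d\Phi=2\left(\rho\,d\alpha+\sin\alpha\cos\alpha\,d\rho\right).
\ee

This is not a total differential, but it has an integrating factor. Define a
deformed angle
\be
\psi_\rho(\alpha)=\arg(\cos\alpha+i\rho\sin\alpha)\in[0,\pi]\,.
\ee
Differentiating it with respect to both $\alpha$ and $\rho$, we can write
Eq.~(\ref{dphi}) as
\be
d\Phi=2\left(\cos^2\alpha+\rho^2\sin^2\alpha\right)d\psi\,.
\ee
We know that $d\Phi>0$. Therefore $d\psi>0$, and $\rho\le1$ gives
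$d\Phi\le2\,d\psi$.

Let $2\beta_1$ and $2\beta_2$ be the openings of the sectors which contain
the initial and final ends of the edge, and let $\rho_1,\rho_2$ be the values
of $\rho$ there. By (ii), $\alpha$ starts at $\pi-\beta_1$ and finishes at
$\beta_2$. Using $\psi_\rho(\pi-\beta)=\pi-\psi_\rho(\beta)$ we obtain
\be
\label{edge}
\Phi_{\rm edge}\le2\psi_{\rho_1}(\beta_1)+2\psi_{\rho_2}(\beta_2)-2\pi\,.
\ee

Next consider a vertex of positive degree, where $\sum_i\beta_i=\pi$. We
claim that
\be
\label{vertex}
\sum_i\psi_\rho(\beta_i)\le\pi\,.
\ee
On $[0,\pi/2]$ the derivative
$\psi_\rho'=\rho/(\cos^2\beta+\rho^2\sin^2\beta)$ is nondecreasing, and
$\psi_\rho$ fixes both end points. On this interval $\psi_\rho$ is therefore
superadditive and obeys $\psi_\rho(\beta)\le\beta$. The second property proves
the claim if every $\beta_i\le\pi/2$. If instead $\beta_1>\pi/2$, the first
gives
\be
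\sum_{i\ge2}\psi_\rho(\beta_i)\le\psi_\rho(\pi-\beta_1)
=\pi-\psi_\rho(\beta_1)\,,
\ee
which is again the claim.

At an isolated vertex $\tilde J=0$, and $-\partial_s\tilde J\,d\theta$ is the
angle between neighboring rays. The flux into it is $2\pi\rho\le2\pi$. We now
add Eq.~(\ref{edge}) over the edges, group the terms by vertices, and use
Eq.~(\ref{vertex}). The result is
\be
\Phi\le2\pi(N_0-N_1)=2\pi\chi\,,
\ee
and this completes the proof of Eq.~(\ref{gb}).

We return to the inflating metric, and put $\tau(y)=\min_vT(\ell,\ell)\ge0$.
Since $(\partial_vf)^2\ge(\partial_vf)^2/4$, Eq.~(\ref{null}) implies
Eq.~(\ref{hyp}) with $h=K+\tau/M_*^4$. Hence
\be
\label{sumrule}
KM_{\rm p}^2+\int_\Sigma e^{4A}\tau\le2\pi\chi M_*^4\le4\pi M_*^4\,.
\ee
A thin 3-brane of tension ${\cal T}_i$ at $y_i$ contributes
${\cal T}_i\,\delta^2(y-y_i)/\sqrt g$ to $\tau$. It adds
$T_i=e^{4A(y_i)}{\cal T}_i$ to the left side, and we arrive at
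Eq.~(\ref{main2}).

We can also show that $KM_{\rm p}^2=4\pi M_*^4$ holds only for the round,
unwarped sphere. Suppose that it holds. Then $\chi=2$, and Eq.~(\ref{gb})
forces the minimum over $v$ of the left side of Eq.~(\ref{hyp}) to equal $K$
everywhere. With $u=e^{-A}\ge1$, Eq.~(\ref{be}) reads
\be
B\equiv(\kappa-K)\,g+4\nabla^2u/u\ge0\,,
\ee
and we have found that $B+\frac34df\otimes df$ has a null vector at every
point. Where $du\ne0$, this vector is tangent to the level curve of $u$ and
is annihilated by $B$. It follows that $p=|\nabla u|$ is constant along level
curves, and that the gradient lines are geodesics.

Assume that $u$ is not constant, and let $u_0$ be a regular value. Follow the
gradient lines upward from a component of $\{u=u_0\}$ for as long as $p>0$.
In this region $g=dr^2+J^2d\theta^2$, while $u$ and $p$ depend on $r$ alone.
The relations $B(e,e)=0\le B(\partial_r,\partial_r)$ become
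\be
\label{rigid}
\partial_r(\rho\,\partial_rJ)=-K\rho J\,,\qquad \partial_r(p/J)\ge0\,.
\ee
By Sturm comparison, the first allows only a finite range of $r$. At its end
$p\to0$, and the second then gives $J\to0$. Each component $D$ of
$\{u>u_0\}$ is thus a geodesic disc. Integrating the first relation and using
the Gauss--Bonnet theorem on $D$, we get
\be
K\int_D\rho=u_0^{-4}\int_D\kappa-2\pi\Big(u_0^{-4}-\min_D\rho\Big).
\ee
We sum over the discs and let $u_0\to1$. Almost everywhere on $\{u=1\}$ we
have $\nabla^2u=0$, and hence $\kappa=K$. It follows that
$K\int\rho\le4\pi-2\pi(1-\min\rho)<4\pi$, which is a contradiction. So $A=0$
and $\kappa=K$.

\section{Any number of extra dimensions}

For $d\ge3$ we put $n=d-1$ and $L^2=n/K$, so that $L$ is the radius of the
Nariai sphere. We use geodesic polar coordinates of $g$ about a point where
$A=0$. Write the volume element as $J\,dr\,d\Omega$, and define along each
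minimizing geodesic
\be
Y=(\rho J)^{1/n}\,,\qquad X=nY'/Y\,,
\ee
where a prime denotes $\partial_r$. At the origin $Y=0$ and $Y'=1$. The
focusing inequality
$(\ln J)''+(\ln J)'^{\,2}/n\le-\Ric(\partial_r,\partial_r)$, together with
Eq.~(\ref{be}), gives
\be
\label{ric}
X'\le-K-\frac{(X-f')^2}{n}+\frac{f'^{\,2}}{n+3}\,.
\ee
This has two consequences,
\begin{align}
X'&\le-K-\frac{X^2}{n}+\frac{2Xf'}{n}\,,\label{up}\\
X'&\le-K+\frac{X^2}{3}\,.\label{down}
\end{align}
The first follows on replacing $n+3$ by $n$, and is the estimate used in
Refs.~\cite{wylie,wy}. The second follows on maximizing over $f'$, and is the
usual estimate for a negative effective dimension~\cite{milman}. We shall use
the first while $Y$ grows and the second while it decreases. Let $r_0$ be the
first zero of $X$, or the end of the minimizing segment if $X$ has no zero.

For $r<r_0$ put $\zeta=\rho^{2/n}\le1$ and $P=Y'/\zeta>0$. Then $P(0)=1$, and
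Eq.~(\ref{up}) becomes
\be
P'\le-\frac{Y}{\zeta L^2}\le-\frac{Y}{L^2}\,.
\ee
Since $Y'\le P$, the quantity $P^2+Y^2/L^2$ cannot increase. Thus
$Y\le L\sqrt{1-P^2}$, and
\begin{align}
\int_0^{r_0}Y^ndr&\le L^2\int_0^{r_0}Y^{n-1}(-P')\,dr\nonumber\\
&\le L^d\int_0^1(1-P^2)^{(n-1)/2}dP=L^dI_n\,,\label{rise}
\end{align}
where $I_n=\int_0^{\pi/2}\sin^n\vartheta\,d\vartheta$.

For $r>r_0$ put $\omega=\sqrt{K/3}$. Comparing Eq.~(\ref{down}) with the
corresponding equality, and using $X(r_0)=0$, we find
$X\le-3\omega\tanh\omega(r-r_0)$. Since $Y(r_0)\le L$,
\be
\label{fall}
\int_{r>r_0}Y^ndr\le L^n\int_0^\infty\frac{dr}{\cosh^3\omega r}
=L^d\,\frac{\pi}{4}\sqrt{\frac3n}\,.
\ee
We add Eqs.~(\ref{rise}) and (\ref{fall}), integrate over directions, and use
$|S^d|=2I_n|S^n|$. This gives $\int\rho\le C_d|S^d|L^d$, which is
Eq.~(\ref{maind}) with
\be
C_d=\frac12+\frac{\pi\sqrt3}{8\sqrt n\,I_n}\,.
\ee
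For $d=3,\dots,7$ the values are $1.112$, $1.089$, $1.077$, $1.070$ and
$1.066$. The recursion $I_{n+2}=(n+1)I_n/(n+2)$ implies $C_{d+2}<C_d$, so the
largest of all is $C_3=(2+\sqrt6)/4$. The bound on $H$ exceeds the value
realized by the Nariai solution by the factor $C_d^{1/d}<1.037$.

The case $d=1$ is elementary, and we include it for completeness.
Equation~(\ref{be}) says that $u=e^{-A}$ obeys $u''\ge\omega^2u$, which is
impossible on a circle. On an interval, with end branes of any tension, it
gives $u\ge\cosh\omega(y-y_0)$, where $A(y_0)=0$. Hence
$\omega M_{\rm p}^2\le(\pi/2)M_*^3$. Slabs of five dimensional de Sitter
space approach this value.

\section{Radion dynamics}

The extra dimensions need not be exactly static. Let $A$ and $g$ in
Eq.~(\ref{metric}) depend on time, and put $k=\frac12g^{-1}\dot g$. We average
the null equation over $\ell=\partial_t\pm v$, which removes the mixed
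components. The left side of Eq.~(\ref{null}) then acquires the term
\begin{align}
{\cal E}={}&g(v,\dot kv)-\tr\dot k-\tr k^2-(d+2)(\ddot A-\dot A^2)\nonumber\\
&+\big[3H+\tr k+(d+2)\dot A\big]\,g(v,kv)\,.
\end{align}
Suppose that at some instant $\|k\|,|\dot A|\le\epsilon H$ and
$\|\dot k\|,|\ddot A|\le\epsilon H^2$, with operator norms and $\epsilon\le1$.
Estimating term by term gives ${\cal E}\le(5d+8)\epsilon H^2$. We may also
allow a violation of the NEC, $T(\ell,\ell)\ge-\tau_0$, such as Casimir energy
would produce. Then Eq.~(\ref{be}) holds at that instant with
\be
K=3\,\frac{\ddot a}{a}-(5d+8)\,\epsilon H^2-\frac{\tau_0}{M_*^{d+2}}\,.
\ee
Our bounds on $M_{\rm p}^2$ apply with this $K$ whenever it is positive. To
exceed them by a large factor during slow roll, either the internal geometry
must vary on the Hubble time scale or faster, or $\tau_0$ must be of order
$H^2M_*^{d+2}$, which is the size of the whole bulk energy density.

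We can now see why the running mass of Ref.~\cite{mpl} does not hold the
radion in place. The radion $\sigma$ moves there in the potential
$U(\sigma)+e^{-d\sigma/\sigma_0}V$, where $V$ is the inflaton energy,
$\sigma_0\sim M_{\rm p}$, and $U'(0)=0$. The second derivative at $\sigma=0$
is indeed of order $H^2$. However, the first derivative is $-d\,V/\sigma_0$,
so $\sigma=0$ is not an equilibrium. Our bounds show that at $H\sim M_*$ this
cannot be repaired by any curvature, warping or stabilizing matter which
respects the NEC.

Below the bound, a heavy radion close to its present value is possible. Take
an unwarped two-sphere of radius $b$, with a cosmological constant $\Lambda$
and a bulk inflaton resting at potential energy $W$. Let the sphere carry a
magnetic flux with Lagrangian proportional to $-(F_{MN}F^{MN})^{q/2}$, which
obeys the NEC for $q=2,6,10,\dots$. The case $q=2$ is the familiar
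Einstein--Maxwell model~\cite{carroll,ckp}.

Put $z=b_0^2/b^2$. We choose the flux so that its energy density is
$M_*^4z^q/(qb_0^2)$, and we set $\Lambda=(1-1/q)M_*^4/b_0^2$. In the Einstein
frame the canonical radion is $\ln z$ in Planck units, and its potential is
\be
U=4\pi M_*^4\,z\left[\frac{b_0^2W}{M_*^4}+1-\frac1q-z+\frac{z^q}{q}\right].
\ee
For $W=0$ there is a Minkowski minimum at $b=b_0$. At any stationary point,
\begin{align}
U&=4\pi M_*^4\,z^2(1-z^{q-1})\,,\\
\partial_z^2U&=4\pi M_*^4\left[(q+1)z^{q-1}-2\right].
\end{align}
In the units of Eq.~(\ref{metric}) we have $3H^2M_{\rm p}^2=U/z^2$. Let
$\eta=3H^2M_{\rm p}^2/(4\pi M_*^4)$ be the fraction of the bound which is
used. The radius and the radion mass are then
\be
\frac{b^2}{b_0^2}=(1-\eta)^{-\frac1{q-1}}\,,\quad
\frac{m_{\rm r}^2}{H^2}=3\left[\frac{q-1}{\eta}-q-1\right].
\ee

Thus there is a minimum for every $\eta<(q-1)/(q+1)$, and it moves
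continuously to the Minkowski vacuum as $W\to0$. A Maxwell field already
reaches one third of the bound. For any fixed $\eta<1$, taking $q$ large makes
$m_{\rm r}/H$ as large as we wish, and $b$ as close to $b_0$ as we wish. The
constant $4\pi$ therefore remains optimal even if a heavy radion is required.
These examples serve only to establish this point. We have tested stability
against the homogeneous radion alone, and for $q>2$ the flux supports
superluminal waves.

\section{Density perturbations}

Suppose that two extra dimensions have their present size during slow-roll
inflation, so that $M_{\rm p}=2.4\times10^{18}$ GeV. To leading order in slow
roll, Eq.~(\ref{main2}) gives
\be
H\le\sqrt{\frac{4\pi}{3}}\,\frac{M_*^2}{M_{\rm p}}
\simeq8\ {\rm eV}\left(\frac{M_*}{100\ {\rm TeV}}\right)^2.
\ee
The hybrid model of Ref.~\cite{mpl} obtains the observed perturbations with
$M_*\sim100$ TeV, an energy density of order $M_*^2M_{\rm p}^2$, and an
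inflaton mass near $10$ GeV. This energy density exceeds the bound by about
25 orders of magnitude. At the allowed values of $H$, the inflaton is too
heavy to roll slowly by about nine orders of magnitude.

The vacuum spectrum of the massless graviton is $2H^2/(\pi^2M_{\rm p}^2)$.
With the scalar amplitude $A_s\simeq2.1\times10^{-9}$, the tensor-to-scalar
ratio obeys
\be
r\le\frac{8}{3\pi A_s}\,\frac{M_*^4}{M_{\rm p}^4}
\simeq10^{-45}\left(\frac{M_*}{100\ {\rm TeV}}\right)^4.
\ee
These limits hold wherever the inflaton lives. We recall that $M_*$ is the
gravity scale at the maximum of the warp factor. An observer in a deep throat
sees a lower local scale, and the limits cannot be applied with that scale in
place of $M_*$.

\section{Conclusion}

We have determined how much inflationary energy is compatible with
stabilized extra dimensions in Einstein gravity with the NEC. For two extra
dimensions the limit is exactly $4\pi M_*^4$, whatever their shape and
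warping. Only the round, unwarped sphere attains it, and every smaller value
can be reached with a heavy radion near its vacuum size. For $d\ge3$ the
largest possible Hubble rate lies between the Nariai value and $1.037$ times
that value. We have not decided whether $C_d$ can be lowered to $1$. The
bounds change little under slow motion of the extra dimensions or small
violations of the NEC. Within this framework, inflation at a higher scale
must take place while the extra dimensions are smaller than today, or while
they are still evolving.

\begin{thebibliography}{99}

\bibitem{add} N. Arkani-Hamed, S. Dimopoulos and G. Dvali,
Phys. Lett. B {\bf 429}, 263 (1998).

\bibitem{lyth} D. H. Lyth, hep-ph/9810320;
N. Kaloper and A. Linde, hep-th/9811141.

\bibitem{bulk} R. N. Mohapatra, A. P\'erez-Lorenzana and C. A. de S. Pires,
hep-ph/0003089.

\bibitem{mpl} A. Mazumdar and A. P\'erez-Lorenzana,
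{\it A dynamical stabilization of the radion potential},
Phys. Lett. B {\bf 508}, 340 (2001).

\bibitem{carroll} S. M. Carroll, J. Geddes, M. B. Hoffman and R. M. Wald,
hep-th/0110149.

\bibitem{das} S. Das, S. S. Haque and B. Underwood, arXiv:1905.05864.

\bibitem{sw} D. H. Wesley, arXiv:0802.3214;
P. J. Steinhardt and D. Wesley, arXiv:0811.1614.

\bibitem{ckp} R. Bousso, O. DeWolfe and R. C. Myers, hep-th/0205080;
C. R. Contaldi, L. Kofman and M. Peloso, hep-th/0403270.

\bibitem{higuchi} A. Higuchi, Nucl. Phys. B {\bf 282}, 397 (1987).

\bibitem{aa} L. A. Anchordoqui and I. Antoniadis, arXiv:2310.20282;
L. A. Anchordoqui, I. Antoniadis and J. Cunat, arXiv:2606.20486 and
arXiv:2607.22442.

\bibitem{lm} D. L\"ust and J. Masias, arXiv:2609.16103.

\bibitem{sum} G. Gibbons, R. Kallosh and A. Linde, hep-th/0011225;
F. Leblond, R. C. Myers and D. J. Winters, hep-th/0106140.

\bibitem{ddmt} G. B. De Luca, N. De Ponti, A. Mondino and A. Tomasiello,
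arXiv:2212.02511.

\bibitem{kw} L. Kennard and W. Wylie, arXiv:1410.1558.

\bibitem{wy} W. Wylie and D. Yeroshkin, arXiv:1602.08000.

\bibitem{grayson} M. A. Grayson, Ann. Math. {\bf 129}, 71 (1989).

\bibitem{wylie} W. Wylie, arXiv:1311.0267.

\bibitem{cut} S. B. Myers, Duke Math. J. {\bf 1}, 376 (1935);
F. Fiala, Comment. Math. Helv. {\bf 13}, 293 (1941).
For finiteness through subanalyticity see M. A. Buchner,
Proc. Amer. Math. Soc. {\bf 64}, 118 (1977).
For the sectors of the cut locus of a compact set see K. Shiohama and
M. Tanaka, {\it Cut loci and distance spheres on Alexandrov surfaces},
S\'emin. Congr. {\bf 1}, 531 (1996).

\bibitem{milman} S. Ohta, arXiv:1310.7993; E. Milman, arXiv:1409.4109.

\end{thebibliography}

\end{document}
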